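\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tt}{\tilde{T}}
\newcommand{\Et}{\tilde{E}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tot}{\operatorname{Tot}}
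\newcommand{\infl}{\operatorname{inf}}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Cech}{\check{C}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Rational $U(2)$-spectra: one argument for seven blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Greenlees's theorem that rational
$U(2)$-spectra have an algebraic model with seven blocks. One argument
covers all the blocks. It needs no list of the subgroups of $U(2)$, and it
assumes no model for the circle, the torus or any toral group of positive
dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

Greenlees has conjectured that rational $G$-spectra, for any compact Lie
group $G$, are modelled by differential graded objects of an explicit
abelian category $\cA(G)$. He proves this for $G=U(2)$ in \cite{U2}. The
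category splits into seven blocks, and each block is matched with one of
three earlier theorems. These cover toral spectra \cite{AGtoral,BGK}
(building on the torus \cite{GS}), one-dimensional blocks \cite{gq1}, and
toral groups of mixed type \cite{mixed}. The matching uses the
classification of subgroups in \cite{spaces} and a study of their fusion.

Our aim is to prove the theorem without any of this input.

\subsection{The results}
Let $P$ run through the subgroups $SO(2)$, $O(2)$, $SO(3)$, $A_5$,
$\Sigma_4$, $A_4$, $D_4$ of $SO(3)$. Definition \ref{def:model} gives an
abelian category $\cA_P$ for each.

\begin{thm}\label{thm:main}
There is a zigzag of Quillen equivalences
$$\mbox{rational $U(2)$-spectra}\simeq DG\mbox{-}\cA(U(2)),\qquad
\cA(U(2))=\prod_P\cA_P.$$
The factor $\cA_P$ models the block lying over the block of $P$ in $SO(3)$.
It has injective dimension $2$ for $P=SO(2)$ and $P=O(2)$, and injective
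dimension $1$ in the other five cases.
\end{thm}

Subsection \ref{subsec:dict} gives the dictionary with the models of
\cite{U2}, and says how we read two points in their description.

Three things shorten the proof. First, a single ring spectrum $\bA$ with an
action of a finite group absorbs all fusion and all component groups of
Weyl groups. Second, formality only has to be checked on a star of
polynomial rings, where it follows from evenness. Third, the Cellular
Skeleton Theorems of the earlier papers are replaced by one observation,
Lemma \ref{lem:inj}: a three-term complex is acyclic on injectives.

\subsection{Relation to earlier work}
The partition into blocks and the shape of the models are from \cite{U2}.
The cube of ring spectra, and the plan of taking fixed points and proving
formality, are due to Greenlees and Shipley \cite{GS}. The cube was adapted
to torus normalizers in \cite{BGK,mixed}. Balchin and Greenlees \cite{BG}
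recover a category as the limit of module categories over such a cube.
Coinduction is used to record Weyl groups in \cite{gq1,mixed}, and our ring
$\bA$ is a version of that idea. The toral descent condition and its right
adjoint come from \cite{AGtoral}, and restriction to the normalizer from
\cite{AGtoral,Ked}. Section \ref{sec:derived} is modelled on the comparison
of derived categories of quasi-coherent sheaves in \cite{BN}. We prove what
we need of all these.

\subsection{Contents}
Section \ref{sec:blocks} describes the blocks and the ring $\bA$, and
Section \ref{sec:models} the abelian models. Section \ref{sec:derived}
identifies a derived category with a homotopy limit. Section \ref{sec:cube}
identifies $\bA$-modules with the same limit. Section \ref{sec:descent}
descends from $\bA$ to the sphere, which gives the Quillen equivalence.
Injective dimensions are calculated in Section \ref{sec:dim}.

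\subsection{Notation and standard facts}
Let $G=U(2)$, with diagonal torus $\T$, torus normalizer $\N$ and centre
$Z$. Put $\Tt=\T\cap SU(2)$, and let $p:G\to G/Z=SO(3)$ be the projection.
The root $\alpha:\T\to U(1)$ has kernel $Z$. The group $D_{2n}$ has order
$2n$. Subgroups are closed, everything is rational, ring spectra are
commutative, and graded products are formed degreewise. Since we are
rational, homotopy fixed points for a finite group form a retract, and are
calculated by invariants.

We write $\Sp^\Gamma$ for the $\infty$-category of rational
$\Gamma$-spectra, and $D$ for duality. We use the following facts. For the
first three see \cite{LMS}, \cite[Appendix A]{GM} and \cite{BDS}.

\begin{enumerate}
\item[(F1)] The geometric fixed point functors
$\Phi^H:\Sp^\Gamma\to\mathrm{Fun}(BW_\Gamma H,\Mod(\Q))$ are symmetric
monoidal, preserve colimits, extend fixed points of spaces, and jointly
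detect equivalences. If $\Gamma$ is finite then
$X^\Gamma\simeq\prod_{(H)}(\Phi^HX)^{hW_\Gamma H}$.
\item[(F2)] For $L$ normal, let $\Et_L$ be the idempotent ring with
$\Phi^H\Et_L=\Q$ for $H\supseteq L$ and $\Phi^H\Et_L=0$ otherwise. The right
adjoint of $\Phi^L:\Sp^\Gamma\to\Sp^{\Gamma/L}$ is $\Et_L\otimes\infl(-)$.
It identifies $\Sp^{\Gamma/L}$ with $\Et_L$-modules.
\item[(F3)] For $\Gamma'\subseteq\Gamma$, the spectrum
$\Phi^H(\Gamma_+\wedge_{\Gamma'}Y)$ is the colimit of the local system
$g\Gamma'\mapsto\Phi^{H^g}Y$ on $(\Gamma/\Gamma')^H$. Coinduction is
desuspension by the tangent representation followed by induction. If the
index is finite, $\Gamma'$-spectra are the modules over
$D(\Gamma/\Gamma'_+)$.
\item[(F4)] If $R$ is a ring $\Gamma$-spectrum and $(-)^\Gamma$ detects zero
$R$-modules, then $\Mod(R)\simeq\Mod(R^\Gamma)$, naturally in $R$. Rational
ring spectra and their modules are modelled by commutative DGAs and their
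modules \cite[\S7.1]{HA}.
\item[(F5)] For a graded Grothendieck category $\cA$, the category
$DG$-$\cA$ has a combinatorial model structure whose cofibrations are the
monomorphisms and whose weak equivalences are the homology isomorphisms
\cite{Beke,BR}. Fibrant objects are injective once the differential is
forgotten. We write $\mathbf{D}(\cA)$ for the associated $\infty$-category.
\end{enumerate}

Combinatorial model categories with equivalent $\infty$-categories are
joined by a zigzag of Quillen equivalences \cite{Pav}, and $G$-spectra have
a combinatorial model. It is therefore enough to construct equivalences of
$\infty$-categories.

\section{Seven blocks and a covering ring}\label{sec:blocks}

\subsection{The partition}
Divide the subgroups of $SO(3)$ into seven sets. The first contains the
cyclic groups and $SO(2)$. The second contains $O(2)$ and the $D_{2n}$ with
$n\geq3$. The others are the conjugacy classes of $SO(3)$, $A_5$,
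$\Sigma_4$, $A_4$ and $D_4$. By tom Dieck's description of the Burnside ring
\cite{tD}, each set is the support of an idempotent. Inflating along $p$
splits $\Sp^G$ into seven blocks. We call the first {\em toral}, the second
{\em dihedral}, and the other five {\em small}.

A subgroup maps onto $SO(3)$ exactly when it contains $SU(2)$, as one sees
from its commutator subgroup. By (F2) the block of $SO(3)$ is therefore
$\Sp^{U(1)}$. We treat it together with the other small blocks, reading
$G=Z=U(1)$, $P=1$, $W=1$ and $\det=\mathrm{id}$ in what follows.

From now on we fix a block, and with it the following data.
$$\begin{array}{l|c|l|c|c|l}
\mbox{block}&\Gamma&\mbox{the set $\cX$ of subgroups $H$}&W&\Theta&\mbox{circles }K\\
\hline
\mbox{small}&G&p(H)=P&W_{SO(3)}P&Z&\mbox{none}\\
\mbox{dihedral}&\N&p(H)=D_{2n}\ (n\geq3)\mbox{ or }O(2)&C_2&\T&Z,\ \Tt\\
\mbox{toral}&\N&H\subseteq\T&\N/\T&\T&\mbox{all circles in }\T
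\end{array}$$
Here $O(2)=p(\N)$, and one copy of each $D_{2n}$ is fixed inside it. The
subgroups over $D_{2n}$ form {\em column $n$}, and those over $O(2)$ form
{\em column $\infty$}. A subgroup in column $\infty$ contains $\Tt$, again
by taking commutators.

The letter $K$ always denotes one of the circles in the table, and $L$
denotes $1$, a circle $K$, or $\Theta$. The identity component of any
$H\in\cX$ is such an $L$. Let $\cX_L$ consist of the $H\in\cX$ with identity
component $L$.

The group $W$ acts on $\cX$ by conjugation, because $p^{-1}p(H)=HZ$
normalizes $H$. In the dihedral block it acts on column $n$ as
$W_{O(2)}D_{2n}=C_2$, and trivially on column $\infty$. The orbits are the
$\Gamma$-conjugacy classes. Put $T_H=\T/H$ in the toral block, and
$T_H=HZ/H$ otherwise. This torus is the identity component of $W_\Gamma H$.
The component group is the stabilizer of $H$ in $W$, except in column
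$\infty$, where $W_\Gamma H=T_H$.

Let $\cC\subseteq\Sp^\Gamma$ consist of the spectra whose geometric isotropy
is conjugate into $\cX$. It is cut out by an idempotent inflated from
$\Gamma/Z$, and we write $\one$ for its unit. For a small block, $\cC$ is
the block itself.

\begin{lemma}\label{lem:res}
On the toral and dihedral blocks, the functor
$X\mapsto\one\otimes\mathrm{res}^G_{\N}X$ to $\cC$ is fully faithful. For
$Y\in\cC$ and non-central $H\in\cX$, the spectrum $\Phi^H\coind Y$ is a
shift of $\Phi^HY$. In particular the dihedral block is equivalent to $\cC$.
\end{lemma}

\begin{proof}
The space $G/\N$ is the space of axes in $\mathbb{R}^3$. In (F3), an axis
contributes only if $p(H)$ fixes it pointwise (toral block) or preserves it
(dihedral block). There is exactly one such axis unless $H$ is central, and
then we get all of $\mathbb{R}P^2$. This gives the second statement. Since
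$\mathbb{R}P^2$ is rationally a point, it also shows that
$G_+\wedge_{\N}\one$ is the unit of the block. The counit
$(G_+\wedge_{\N}\one)\otimes X\to X$ is thus an equivalence, which gives the
first statement. In the dihedral block no $H$ is central, so the right
adjoint is conservative.
\end{proof}

\subsection{The covering ring}
In the toral block put $\bA=D(\N/\T_+)$. In a small block put
$\bA=\one\otimes D(G/p^{-1}P_+)$. In the dihedral block, let $e(n)$ be the
idempotent of column $n$, and let $e_k$ (for $k\geq3$) be the idempotent of
the columns $n>k$, including $\infty$. Put
$$\bA_n=e(n)D(\N/p^{-1}D_{2n\,+}),\qquad
\bA=\colim_k\,(\bA_3\times\cdots\times\bA_k\times e_k\one).$$
In each case $\bA$ is a ring in $\cC$, and $W$ acts on it through right
translation of the orbits. By (F1), $\Phi^H\bA$ is the ring of functions on
a free $W$-orbit, except in column $\infty$, where it is $\Q$. Hence
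$\bA^{hW}=\one$, and so
\begin{equation}\label{eq:cover}
\bA\otimes-:\cC\lra\Mod(\bA)^{hW}
\end{equation}
is fully faithful, with right adjoint $Y\mapsto Y^{hW}$.

In the toral block, $\bA$-modules are $\T$-spectra by (F3). There, any
statement about an individual circle or character is to be read in
$\T$-spectra.

\section{The abelian models}\label{sec:models}

\subsection{Rings and Euler classes}
Put
$$\phi^L\cO=\prod_{H\in\cX_L}H^*(BT_H).$$
There is one exception: for $L=1$ in the dihedral block, we keep only the
tuples that are $W$-invariant in all but finitely many columns. In all cases
$$\phi^L\cO=B_L\otimes\Sym(V_L).$$
Here $B_L$ is a von Neumann regular ring of functions $\cX_L\to\Q$, and
$V_L=H^2(BT_H)$ lies in degree $-2$. The spaces $H^2(BT_H)$ for different
$H\in\cX_L$ are identified using the finite covers of $T_H$ by $\T/L$ (toral
block) or by $Z$ (other blocks, when $T_H\neq1$). The maps $T_F\to T_{FK}$,
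for finite $F$, give inflation maps $\phi^K\cO\to\phi^1\cO$.

In the toral block let $\Xi$ be the set of non-trivial characters of $\T$.
Otherwise let $\Xi$ consist of the characters $\det^k$ for $k\geq1$,
together with the $e_k$ in the dihedral block. Each $\xi\in\Xi$ has a {\em
zero set} $\cX(\xi)$. For a character it consists of the subgroups in the
kernel, and for $e_k$ it consists of the columns $n\leq k$. Let $\Xi_L$ be
the set of $\xi$ for which no member of $\cX(\xi)$ contains $L$. Thus
$\Xi_1=\emptyset$ and $\Xi_\Theta=\Xi$. In the dihedral block
$\Xi_Z=\{\det^k\}$ and $\Xi_{\Tt}=\{e_k\}$. We note two properties.
\begin{enumerate}
\item[(E1)] A subgroup $H\in\cX$ contains $L$ if and only if
$H\notin\cX(\xi)$ for all $\xi\in\Xi_L$.
\item[(E2)] In the toral and dihedral blocks, each $\xi$ lies in $\Xi_K$ for
every $K$ but one. We call the exception $K(\xi)$.
\end{enumerate}

For a character $\chi$, let $\epsilon_\chi\in\phi^L\cO$ be the
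characteristic function of $\cX(\chi)$. Let $I_\chi$ be the invertible ideal
generated by $1-\epsilon_\chi$ and $\epsilon_\chi c_1(\chi)$. Let $I_{e_k}$
be the ideal generated by the characteristic function of the columns $n>k$.
If $\xi\in\Xi_L$ then $I_\xi$ is the unit ideal of $\phi^L\cO$.

Write $\cE_L$ for the set of finite products of ideals $I_\xi$ with
$\xi\in\Xi_L$, and put $\cE=\cE_\Theta$. These ideals are finitely generated
and projective, and we define
$$\cE_L^{-1}M=\colim_{I\in\cE_L}I^\vee\otimes M.$$
Concretely, this flat localization inverts $c_1(\chi)$ on $\epsilon_\chi M$
and replaces $M$ by $e_kM$, for all $\chi$ and $e_k$ in $\Xi_L$.

\subsection{The cube}
We define a $W$-equivariant diagram $\cO$ of rings, indexed on the non-empty
subsets $S\subseteq\{0,1,2\}$:
$$\cO_0=\phi^1\cO,\quad \cO_1=\prod_K\phi^K\cO,\quad
\cO_{01}=\prod_K\cE_K^{-1}\cO_0,\quad \cO_2=\Q,\quad
\cO_{S\cup2}=\cE^{-1}\cO_S.$$
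The ideal $I_\xi$ of $\cO_1$ is the product of those in the factors. The
ideals coming from different vertices generate the same ideal of $\cO_S$, so
each $I\in\cE$ is an ideal of the whole diagram. In a small block the
vertices containing $1$ are zero.

\begin{lemma}\label{lem:flat}
The maps of the cube are flat.
\end{lemma}

\begin{proof}
Localizations and maps out of $\Q$ are flat, so it suffices to treat the two
maps into $\cO_{01}$. Let $B$ be von Neumann regular. Every $B$-module is
flat, and a graded $B[c]$-module is flat if $c$ acts injectively: localize at
the maximal ideals of $B$. This deals with $\cO_1\to\cO_{01}$. Next,
$\cO_{01}$ is a product of flat $\cO_0$-modules. A polynomial ring over a von
Neumann regular ring is coherent \cite{Sab}, and products of flat modules
over a coherent ring are flat.
\end{proof}

A module $M$ over the diagram is {\em cartesian} if
$\cO_{S'}\otimes_{\cO_S}M_S\cong M_{S'}$ whenever $S\subseteq S'$. In the
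language of \cite{U2}, it is quasicoherent and extended. By Lemma
\ref{lem:flat} the cartesian modules form a Grothendieck category $\cB$,
closed under extensions among all modules. Write $\cB[W]$ for the
equivariant objects. We put $\phi^1M=M_0$ and $\phi^\Theta M=M_2$, and
$\phi^KM$ is the $K$-factor of $M_1$.

\subsection{Normal modules}
Call $H\in\cX$ {\em ramified} if it is central (toral block) or lies in
column $\infty$ (dihedral block). In the toral block write
$\epsilon=\epsilon_\alpha$, and write $\alpha$ also for $c_1(\alpha)$, which
$W$ negates. For an equivariant $\Q[\alpha]$-module $Y$ put
$\nu Y=\Q[\alpha]\otimes_{\Q[\alpha^2]}Y^W$.

\begin{defn}\label{def:model}
The category $\cA_P$ is the full subcategory of {\em normal} objects of
$\cB[W]$, defined as follows.
\begin{itemize}
\item In a small block, every object is normal.
\item In the dihedral block, $M$ is normal if $W$ acts trivially on
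$\phi^{\Tt}M$ and $\phi^{\T}M$.
\item In the toral block, $M$ is normal if
$\nu(\epsilon\phi^LM)\to\epsilon\phi^LM$ is an isomorphism for $L=1$ and
$L=Z$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:normal}
The inclusion $\cA_P\to\cB[W]$ is exact and has an exact right adjoint
$\rho$. Hence $\mathbf{D}(\cA_P)$ is the full subcategory of
$\mathbf{D}(\cB[W])$ on the objects with normal homology, and this is a
localizing subcategory.
\end{lemma}

\begin{proof}
The conditions are preserved by kernels, cokernels, extensions and sums. So
$\cA_P$ is a Grothendieck category, and it remains to construct $\rho$.

In the dihedral block, $W$ acts trivially on the rings
$\cE_{\Tt}^{-1}\cO_S$, so $\cE_{\Tt}^{-1}M$ splits into two eigenspaces. The
module $M$ is normal when the $(-1)$-eigenspace vanishes. The map
$M\to\cE_{\Tt}^{-1}M$ is onto, since it only inverts idempotents. Let
$\rho M$ be the kernel of the map from $M$ to the $(-1)$-eigenspace. This is
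exact by the snake lemma.

In the toral block, apply the exact functor $\nu$ to the summands
$\epsilon\phi^1M$ and $\epsilon\phi^ZM$, and leave the rest alone. We must
supply the gluing isomorphisms. The map $\nu Y\to Y$ is an isomorphism when
$\alpha$ is invertible on $Y$. So the old gluing serves everywhere except
over the factor $\epsilon\cE_Z^{-1}\cO_0$ of $\cO_{01}$. This ring is a
localization of $\epsilon\cO_0$ at invariant elements. Like $\epsilon\cO_0$
and $\epsilon\phi^Z\cO$, it therefore satisfies $\nu R=R$. It follows that
$\nu$ commutes with extension of scalars between these rings, and we apply
$\nu$ to the old gluing.

In both cases a map from a normal object to $M$ factors uniquely through
$\rho M$. Being exact, the two adjoints pass to derived categories. The unit
is an isomorphism, and the counit is a homology isomorphism precisely on
objects with normal homology.
\end{proof}

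\subsection{Dictionary}\label{subsec:dict}
(i) In a small block the sets $\cX(\det^k)$ are finite and exhaust $\cX_1$.
An object is thus a module $M_0$ over $\prod_{\cX_1}\Q[c]$ and a graded
vector space $M_2$, with an isomorphism
$\cE^{-1}M_0\cong\cE^{-1}\cO_0\otimes M_2$ and an action of $W$. This is the
Type 1 model of \cite[\S\S3, 5]{U2}. Note that $W$ permutes the subgroups.
The group acting at $H$ is its stabilizer $\pi_0W_GH$, which for $A_4$ and
$D_4$ can be smaller than $W$. This is how we read the notation $[W]$ in
\cite[\S5]{U2}.

(ii) In the dihedral block we have the standard model of \cite[\S9]{U2},
with the component structure written as an action of $W$. The four terms of
that diagram are $M_0$, the two factors of $M_{01}$, and $M_{02}$. The
localizations called $\cE^{-1}$ and $\mathcal{I}^{-1}$ there are our
$\cE_Z^{-1}$ and $\cE_{\Tt}^{-1}$.

(iii) In the toral block, the factors of the product rings give a module
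over $H^*(B\T/H)$ for each $H\subseteq\T$. They come with a localization
isomorphism for each cotoral flag, and with an action of $W$. Normality says
that at a central $H$ the module is extended from $H^*(BG/H)$. These are the
data of \cite[\S8]{U2}, where the model is given in outline. We have made it
precise by indexing on flags of dimensions, as in the homotopical arguments
of \cite{GS,BGK}, so that the products take care of continuity. Other
indexings are the subject of \cite{AGs}, whose comparisons we neither use
nor reprove.

\begin{remark}
In any indexing of the toral model, continuity should include the following
property: each element of $\phi^{\T}M$ is the image of $1$ under a map
$I\to M$ with $I\in\cE$. Our modules have it (see the proof of Lemma
\ref{lem:inj}), and hence so does the homology of every spectrum.

It does not follow from conditions imposed one flag at a time. For example,
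let $\chi_K$ have kernel $K$, and put
$X_K=\Sigma^2\cE_K^{-1}(\cO/I_{\chi_K})$. In $\cO\oplus\bigoplus_KX_K$,
alter the gluing at each flag $(K\supset1)$ by $1\mapsto1+y_K$, with
$0\neq y_K\in\phi^1X_K$ of degree $0$. As $\phi^KX_K$ vanishes in degree
$0$, a map from $I$ hitting $1$ would have a non-zero component in almost
every $\phi^1X_K$. This is impossible, since $I_0$ is finitely generated.
\end{remark}

\section{Injectives and the derived category}\label{sec:derived}

Let $\cD=\lim_S\Mod(\cO_S)$ be the limit of the derived $\infty$-categories
of the rings $\cO_S$. For $Y\in\cD$ put $\Tot Y=\lim_SY_S$.

\begin{lemma}\label{lem:detect}
If $\Tot(\cE_L^{-1}Y)=0$ for every $L$, then $Y=0$.
\end{lemma}

\begin{proof}
The diagram $\cE^{-1}Y$ is constant in the direction $2$, so its limit is
$Y_2$. Thus $Y_2=0$, and all vertices containing $2$ vanish.

Now fix $K$, and split off the $K$-factors:
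$$Y_1=\phi^KY\oplus Y_1',\qquad Y_{01}=\cE_K^{-1}Y_0\oplus Y_{01}'.$$
By (E2), $\cE_K^{-1}$ agrees with $\cE^{-1}$ on the primed summands, so it
kills them. Hence $\phi^KY=\Tot(\cE_K^{-1}Y)=0$.

Each homology class of $Y_1$ is killed by some $I\in\cE$, and $I$ is the
unit ideal in all but finitely many factors of $\cO_1$. So
$Y_1=\bigoplus_K\phi^KY=0$. Finally $Y_{01}=0$, and $Y_0=\Tot Y=0$.
\end{proof}

For $M\in\cB$, the derived limits over the punctured cube are calculated by
$$\Cech(M)=\bigl(M_0\oplus M_1\oplus M_2\lra M_{01}\oplus M_{02}\oplus M_{12}
\lra M_{012}\bigr).$$
Its $H^0$ is $\Hom(\cO,M)$, and its $H^1$ classifies extensions of $\cO$ by
$M$ as modules over the diagram.

\begin{lemma}\label{lem:inj}
If $J$ is injective in $\cB$, then $H^1\Cech(J)=H^2\Cech(J)=0$. Outside the
toral block, $H^2\Cech(M)=0$ for every $M$.
\end{lemma}

\begin{proof}
An extension of $\cO$ by $J$ is cartesian, so it splits. Thus $H^1=0$.

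In a small block $M_{012}=0$. In the dihedral block $M_{012}$ is the sum of
two copies of $M_{02}$. The summand $\cE_Z^{-1}M_0$ of $M_{01}$ maps onto
the first copy, and $M_{02}$ maps onto the diagonal. So $H^2=0$.

In the toral block we use
$$\colim_{I\in\cE}\Hom(I,J)=H^0\Cech(\cE^{-1}J)=J_2.$$
Any $v\in J_2$ is therefore the image of $1$ under some map $I\to J$. Euler
classes are not zero divisors, so $I\to\cE^{-1}\cO$ is a monomorphism, and
the map extends to $\cE^{-1}\cO\to J$. The module $\cE^{-1}\cO$ has the
value $\cO_{012}$ at both $01$ and $012$. Hence $\cO_{012}v$ lies in the
image of $J_{01}$. Since $J_{012}=\cO_{012}\otimes J_2$, the map
$J_{01}\to J_{012}$ is onto.
\end{proof}

\begin{thm}\label{thm:alg}
The natural functor $\mathbf{D}(\cB[W])\to\cD^{hW}$ is an equivalence.
\end{thm}

\begin{proof}
The functor exists by flatness. It is exact, preserves sums, and detects
zero objects.

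First ignore $W$. Let $I\in\cE$ and let $J$ be fibrant. The functor
$I^\vee\otimes-$ has the exact left adjoint $I\otimes-$, so $I^\vee\otimes J$
is injective once the differential is forgotten. By Lemma \ref{lem:inj}, the
map
$$\Hom(I,J)\lra\Cech(I^\vee\otimes J)$$
is a finite resolution, and so becomes a homology isomorphism after
totalizing. The left side calculates maps in $\mathbf{D}(\cB)$. The right
side calculates maps in $\cD$, since each $I_S$ is finitely generated and
projective. Thus $\Map(I,Y)$ is the same in both categories, namely
$\Tot(I^\vee\otimes Y)$.

This functor of $Y$ preserves sums, and its colimit over $I\in\cE_L$ is
$\Tot(\cE_L^{-1}Y)$. By Lemma \ref{lem:detect}, the ideals $I$ are compact
generators of both categories, so the functor is an equivalence.

With the action of $W$, use the generators induced from the $I$. Induction
is exact, so forgetting the action preserves fibrant objects, and the same
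argument applies.
\end{proof}

\section{The cube of ring spectra}\label{sec:cube}

\subsection{The pullback}
Let $u_H$ be the right adjoint of the functor $\Phi^H$ in (F1). Then
$u_H(E)^\Gamma=E^{hW_\Gamma H}$, and $u_H(\Q)\otimes X=u_H(\Phi^HX)$ for
finite $X$. Write $\cF(\Gamma)$ for the family of finite subgroups. We recall
a standard splitting.

\begin{lemma}\label{lem:split}
For any compact Lie group $\Gamma$, there is an equivalence of rings
$DE\cF(\Gamma)_+\simeq\prod_{(F)}u_F(\Q)$. The product is over conjugacy
classes of finite subgroups.
\end{lemma}

\begin{proof}
The ring maps are adjoint to $\Phi^FDE\cF(\Gamma)_+\simeq\Q$. It suffices to
see that $\Map(X,S^0)\to\prod_{(F)}\Map(\Phi^FX,\Q)$ is an equivalence when
$X$ is built from orbits $\Gamma/F'$ with $F'$ finite. Now $(\Gamma/F')^F$
is the disjoint union of orbits $W_\Gamma F''/W_{F'}F''$, where $F''$ runs
over the $F'$-classes of conjugates of $F$ inside $F'$. So for
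$X=\Gamma/F'_+$ the claim is the splitting in (F1) for $F'$.
\end{proof}

By Lemma \ref{lem:split} and (F2) we have rings
$$R\lr{L}:=\one\otimes\Et_L\otimes\infl DE\cF(\Gamma/L)_+
\simeq\prod_{(H),\,H\in\cX_L}u_H(\Q).$$
From the definition, $\Phi^HR\lr{L}=\Q$ for $H\in\cX_L$, and
$R\lr{\Theta}=\one\otimes\Et_\Theta$. The map
$E\cF(\Gamma)\to E\cF(\Gamma/K)$ gives ring maps
\begin{equation}\label{eq:infl}
\infl DE\cF(\Gamma/K)_+\lra DE\cF(\Gamma)_+
\end{equation}
and hence $R\lr{K}\to\Et_K\otimes R\lr{1}$. We obtain a punctured cube of
rings in $\cC$:
$$R_0=R\lr{1},\quad R_1=\prod_KR\lr{K},\quad
R_{01}=\prod_K\Et_K\otimes R_0,\quad R_2=R\lr{\Theta},\quad
R_{S\cup2}=\Et_\Theta\otimes R_S.$$
If two circles are exchanged by $W$, their joint factor means the
coinduction from $\T$ to $\N$ of the factor for either one.

For $\xi\in\Xi$, let $S^{-\xi}\to\one$ be the dual of $\one\to S^\chi$ if
$\xi$ is a character $\chi$, and the inclusion of $e_k\one$ if $\xi=e_k$.
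Under $\Phi^H$ this map is null for $H\in\cX(\xi)$, and an equivalence
otherwise. By (E1), $\one\otimes\Et_L$ is the colimit of the duals of the
finite tensor products of the $S^{-\xi}$ with $\xi\in\Xi_L$.

\begin{prop}\label{prop:pullback}
The map $\one\to\lim_SR_S$ is an equivalence.
\end{prop}

\begin{proof}
Apply $\Phi^H$ for $H\in\cX$. If $H\supseteq\Theta$, the cube becomes
constant in the direction $2$, and the limit is $\Phi^HR_2=\Q$. Otherwise
the vertices containing $2$ vanish, leaving the pullback of
$$\Phi^HR_0\lra\Phi^HR_{01}\longleftarrow\Phi^HR_1.$$
In a small block this is $\Phi^HR_0=\Q$.

In the other blocks, choose $\xi$ with $H\in\cX(\xi)$. For $K\neq K(\xi)$,
the map $S^{-\xi}\to\one$ becomes an equivalence on tensoring with the
$K$-factor of $R_1$ or $R_{01}$. As $S^{-\xi}$ is dualizable, the same holds
for the product of these factors, which is therefore killed by $\Phi^H$.
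Only $K=K(\xi)$ remains. If $H$ is finite then $\Phi^H\Et_K=0$, and the
pullback is $\Phi^HR_0=\Q$. If $H$ has dimension $1$ then $H\in\cX_K$. The
left hand map is then an equivalence, and the pullback is
$\Phi^HR\lr{K}=\Q$.
\end{proof}

\subsection{Fixed points}
Put $A\lr{L}=\bA\otimes R\lr{L}$ and $A_S=\bA\otimes R_S$, with $W$ acting
on $\bA$. Let $v_H$ be the right adjoint of $\Phi^H$, regarded as a functor
to local systems on $BT_H$. The description of $W_\Gamma H$ and $\Phi^H\bA$
in Section \ref{sec:blocks} gives
\begin{equation}\label{eq:orbit}
\bA\otimes u_H(\Q)\simeq\prod_{H'}v_{H'}(\Q),
\end{equation}
where $H'$ runs through the $W$-orbit of $H$.

\begin{lemma}\label{lem:homotopy}
We have $\pi^\Gamma_*A\lr{L}=\phi^L\cO$ and $\pi^\Gamma_*A_S=\cO_S$. For any
$A_S$-module $M$,
$$\pi^\Gamma_*(\Et_L\otimes M)=\cE_L^{-1}\pi^\Gamma_*M.$$
\end{lemma}

\begin{proof}
Outside the dihedral block, $\bA$ is dualizable and so commutes with
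products. The first formula then follows from \eqref{eq:orbit}. In the
dihedral block, apply this to each stage of the colimit defining $\bA$.
Stage $k$ gives the tuples that are $W$-invariant in the columns $n>k$, and
the union of these rings is $\phi^L\cO$.

Tensor the map $S^{-\chi}\to\one$ with $u_H(\Q)$. If $H\notin\cX(\chi)$ we
get an equivalence. If $H\in\cX(\chi)$, the Thom isomorphism identifies the
result with $c_1(\chi):\Sigma^{-2}u_H(\Q)\to u_H(\Q)$. Now take products. For
$i=0,1,2$, we find that $A_i\otimes S^{-\chi}$ is a retract of a finite sum
of shifts of $A_i$, and that its homotopy is $I_\chi\subseteq\cO_i$. The
same is clear for $e_k$. Dualizing and passing to the colimit gives the last
formula for $A_i$-modules, and every $A_S$-module is one of these. Applied
to the $A_i$ themselves, the formula gives the remaining vertices.
\end{proof}

\begin{lemma}\label{lem:stalk}
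Let $M$ be an $\bA$-module and $H\in\cX_L$. Suppose the summand of
$\pi^\Gamma_*(R\lr{L}\otimes M)$ at each $W$-conjugate of $H$ is zero. Then
$\Phi^HM=0$.
\end{lemma}

\begin{proof}
For finite $X$, the local system $\Phi^HX$ has finite dimensional homology.
As $BT_H$ is simply connected, it is finitely built from $\Q$. Thus
$v_H(\Q)\otimes X$ is finitely built from $v_H(\Q)$, and so fixed points
detect zero $v_H(\Q)$-modules. By \eqref{eq:orbit} and the hypothesis,
$u_H(\Q)\otimes M=0$. But $u_H(\Q)$ is a factor of $R\lr{L}$, and it is the
factor that carries $\Phi^HR\lr{L}=\Q$.
\end{proof}

We will combine this with a simple observation. Suppose $H\in\cX_L$ has
maximal dimension among the subgroups with $\Phi^HM\neq0$. Then
$\Et_L\otimes M$ has geometric isotropy only at subgroups with identity
component $L$, so that
\begin{equation}\label{eq:top}
\Et_L\otimes M\simeq R\lr{L}\otimes M.
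\end{equation}

\begin{lemma}\label{lem:affine}
Fixed points give an equivalence $\Mod(A_S)\simeq\Mod(A_S^\Gamma)$.
\end{lemma}

\begin{proof}
Suppose $M^\Gamma=0$. Then $(\Et_L\otimes M)^\Gamma=0$ for all $L$, by Lemma
\ref{lem:homotopy}. If $M\neq0$, choose $H$ as in \eqref{eq:top}. Lemma
\ref{lem:stalk} gives $\Phi^HM=0$, a contradiction. Now apply (F4).
\end{proof}

\subsection{Formality}

\begin{prop}\label{prop:formal}
The cube of rings $A_S^\Gamma$ is $W$-equivariantly equivalent to the cube
$\cO$ with zero differential.
\end{prop}

\begin{proof}
Write $Q_L=A\lr{L}^\Gamma$. For each $K$ there is a ring map
$\infl\Phi^K\bA\to\bA$ inducing the identity on $\Phi^K$. Indeed, $\bA$ is
inflated from $\Gamma/K$ unless $K=\Tt$ in the dihedral block. In that case
$\Phi^K\bA$ is an idempotent summand of the sphere, whose inflation is
supported on all of $\cX$. Together with \eqref{eq:infl}, this gives maps
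$$Q_K=\bigl(\Phi^K\bA\otimes DE\cF(\Gamma/K)_+\bigr)^{\Gamma/K}\lra Q_1.$$
They form a $W$-equivariant diagram $Q$ in the shape of a star with centre
$Q_1$, and they induce the inflation maps on homotopy.

By Lemma \ref{lem:homotopy}, the cube is obtained from this star by products
and by localizations at the $\cE_L$. These localizations are natural, since
each is the initial algebra in which the given ideals become the unit ideal.
So it suffices to show that $Q$ is formal.

The homotopy of $Q_L$ is $B_L\otimes\Sym(V_L)$, which lies in even degrees
$\leq0$. Connective covers therefore give an equivariant map $B\to Q$ from
the star of discrete rings $B_L$.

Next regard the $V_L$ as a star $V$ of complexes with zero differential. The
spectrum of maps of stars of $\Q$-modules $V\to Q$ is the pullback
$$\Map(V_1,Q_1)\times_{\prod_K\Map(V_K,Q_1)}\prod_K\Map(V_K,Q_K).$$
All three terms have even homotopy. So $\pi_0$ of the pullback is the group
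of compatible families of linear maps $V_L\to\pi_{-2}Q_L$. The family of
inclusions is $W$-invariant, so it is realized by an equivariant map
$V\to Q$. The resulting map of stars of rings $B\otimes\Sym(V)\to Q$ is an
isomorphism on homotopy, and its source has zero differential.
\end{proof}

\begin{thm}\label{thm:top}
There is an equivalence $\Mod(\bA)^{hW}\simeq\mathbf{D}(\cB[W])$. It takes
$Y$ to an object whose homology $M$ has
$\phi^LM=\pi^\Gamma_*(R\lr{L}\otimes Y)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:affine} and Proposition \ref{prop:formal}, we have
$\lim_S\Mod(A_S)\simeq\cD$, equivariantly. Extension of scalars
$\Mod(\bA)\to\lim_S\Mod(A_S)$ has right adjoint $(Y_S)\mapsto\lim_SY_S$. The
unit is an equivalence by Proposition \ref{prop:pullback}.

Suppose $\lim_SY_S=0$, and let $Y'$ be the corresponding object of $\cD$. By
Lemma \ref{lem:homotopy},
$$\Tot(\cE_L^{-1}Y')=(\Et_L\otimes\lim_SY_S)^\Gamma=0$$
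for every $L$. So $Y'=0$ by Lemma \ref{lem:detect}. The right adjoint is
thus conservative, and $\Mod(\bA)\simeq\cD$. Take homotopy fixed points and
apply Theorem \ref{thm:alg}.
\end{proof}

\section{Descent}\label{sec:descent}

Lemma \ref{lem:res}, the functor \eqref{eq:cover} and Theorem \ref{thm:top}
combine to give a fully faithful functor $\Pi$ from our block of $G$-spectra
to $\mathbf{D}(\cB[W])$. It preserves colimits, and its right adjoint is
$\Pi^RY=\coind_\Gamma^G(Y^{hW})$. We now identify its image.

\begin{lemma}\label{lem:image}
The homology of $\Pi X$ is normal.
\end{lemma}

\begin{proof}
In the dihedral block $\Et_{\Tt}\otimes\bA=\Et_{\Tt}\otimes\one$, with
trivial action of $W$. So $W$ acts trivially on $\phi^{\Tt}$ and
$\phi^{\T}$.

In the toral block we may suppose $X$ is finite. For $L=1$ or $Z$, the
summand $\epsilon\phi^L$ is then the product of the modules
$\pi_*(\Phi^HX)^{h\T/H}$ over the central $H\in\cX_L$. For such $H$, the
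local system $\Phi^HX$ is defined on the simply connected space $BG/H$, so
it is finitely built from $\Q$. Finally, $\nu H^*(B\T/H)=H^*(B\T/H)$, and
$\nu$ is exact and commutes with products.
\end{proof}

\begin{lemma}\label{lem:cons}
If $Y$ has normal homology and $\Pi^RY=0$, then $Y=0$.
\end{lemma}

\begin{proof}
Regard $Y$ as an equivariant $\bA$-module, with homology $M$. In the small
and dihedral blocks $Y^{hW}=0$, by Lemma \ref{lem:res} in the latter case.
In the toral block the same lemma gives $\Phi^H(Y^{hW})=0$ for non-central
$H$.

Let $H$ be unramified. Then $\Phi^HY$ is an equivariant module over the
functions on a free $W$-orbit. Its invariants vanish, so $\Phi^HY=0$.

If $Y\neq0$, choose $H\in\cX_L$ as in \eqref{eq:top}. It must be ramified.
We claim that $(\Et_L\otimes Y^{hW})^\Gamma=0$. This is clear in the
dihedral block. In the toral block $L=1$ or $Z$ is normal in $G$, and the
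spectrum in question is $(\Et_L\otimes\Pi^RY)^G=0$.

By \eqref{eq:top} it follows that $(\phi^LM)^W=0$. By normality, the summand
of $\phi^LM$ at $H$ is generated by invariants, so it vanishes. Lemma
\ref{lem:stalk} now gives $\Phi^HY=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{thm:main}]
By Lemmas \ref{lem:normal} and \ref{lem:image}, $\Pi$ takes values in
$\mathbf{D}(\cA_P)$. For $Y\in\mathbf{D}(\cA_P)$, the cofibre of
$\Pi\Pi^RY\to Y$ has normal homology and is killed by $\Pi^R$. It is zero by
Lemma \ref{lem:cons}. So the block is equivalent to $\mathbf{D}(\cA_P)$.
Take the product over the seven blocks.
\end{proof}

\section{Injective dimension}\label{sec:dim}

This section proves the last assertion of Theorem \ref{thm:main}. Put
$r=\dim\Theta$. Put $t=2$ in the toral block and $t=1$ otherwise.

\begin{prop}
The category $\cA_P$ has injective dimension $r$.
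\end{prop}

\begin{proof}
By Lemma \ref{lem:normal}, Ext groups in $\cA_P$ agree with those in
$\cB[W]$, which are the $W$-invariants of those in $\cB$. Call an object of
$\cB$ {\em short} if its projective dimension is at most $r$. Short objects
are closed under summands, kernels of epimorphisms, and transfinite
extensions (Eklof's lemma). We show that every object is short.

{\em Koszul modules.} Let $\chi_1,\dots,\chi_j\in\Xi$ be linearly
independent characters, so that $0\leq j\leq t$. Consider
$X=\cO/(I_{\chi_1}+\cdots+I_{\chi_j})$, possibly twisted by ideals $I_\chi$
and their duals. By Lemma \ref{lem:inj}, $\Ext^*(X,Y)$ is the
hypercohomology of $\Cech$ on a Koszul complex of length $j$. The homology
modules $M$ of that complex are killed by the $I_{\chi_i}$.

For such $M$, the complex $\Cech(M)$ has no cohomology above degree $t-j$.
For $j=0$ this is Lemma \ref{lem:inj}. For $j\geq1$ we have $M_2=0$, so the
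complex is $M_0\oplus M_1\to M_{01}$. For $j=t$ this map is onto, since its
target is zero or, in the dihedral block, the quotient $\cE_{\Tt}^{-1}M_0$
of $M_0$. Thus $X$ has projective dimension at most $t$.

Inverting characters independent of the $\chi_i$ gives an increasing union
of Koszul modules with Koszul quotients, which keeps the bound $t$.
Inverting the $e_k$ is a sequential colimit, which adds at most $1$. So
$\cE_L^{-1}X$ is short whenever the $\chi_i$ are trivial on $L$.

{\em Torsion modules.} For $H\in\cX_L$ let $\Q_H$ be the simple
$\phi^L\cO$-module at $H$. Call a $\phi^L\cO$-module {\em torsion} if it is
a transfinite extension of shifts of these. We define exact functors $f_L$
from torsion modules to $\cB$, with the value zero at all vertices not
mentioned:
\begin{itemize}
\item $f_1(T)$ has $T$ at the vertex $0$;
\item $f_K(T)$ has $T$ at $1$, and $\cE_K^{-1}\cO_0\otimes_{\phi^K\cO}T$ at
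$0$ and $01$;
\item $f_\Theta(T)=\cE^{-1}\cO\otimes T$.
\end{itemize}
Choosing $j=\dim T_H$ characters trivial on $H$ exhibits $f_L(\Q_H)$ as a
summand of $\cE_L^{-1}X$. Hence every $f_L(T)$ is short.

{\em General modules.} We use that $\cX(\xi)\cap\cX_K$ is finite, and that
$\cX(\xi)\cap\cX(\xi')$ is finite when $K(\xi)\neq K(\xi')$.

Suppose $M_1=M_2=0$. Each element of $M_0$ is killed by some $I\in\cE$, and
also by an ideal in $\cE_{K(\xi)}$ for each factor $I_\xi$ of $I$. The sum
of these ideals has finite colength (in a small block $I$ itself does). So
$M_0$ is torsion, and $M=f_1(M_0)$ is short.

If only $M_2=0$, then each $\phi^KM$ is torsion. The map
$M\to\bigoplus_K\cE_K^{-1}M=\bigoplus_Kf_K(\phi^KM)$ has kernel and cokernel
of the previous type, so $M$ is short. In general, the map
$M\to\cE^{-1}M=f_\Theta(M_2)$ has kernel and cokernel vanishing at the
vertex $2$, so $M$ is short.

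{\em The lower bound.} Let $F\in\cX$ be finite and unramified. The
$W$-object induced from $f_1(\Q_F)$ is normal. It has non-zero $\Ext^t$ with
itself, because $\Ext^t_{H^*(BT_F)}(\Q,\Q)$ has a non-zero class represented
by modules of finite length, and the functor taking the summand at $F$ is
exact. This settles every block but the dihedral one.

In the dihedral block take the normal modules $X=\cO/I_{\det}$ and
$Y=\bigoplus_ne(n)X$. The resolution $I_{\det}\to\cO$ gives
$$\Ext^1(e_kX,Y)=\bigoplus_{n>k}Y_n,\qquad Y_n=\Sigma^2e(n)X_0.$$
Each $Y_n$ has non-zero invariants, because column $n$ contains a subgroup
of $SU(2)$. The tower of invariants therefore has non-zero $\lim^1$. By the
Milnor sequence this embeds in $\Ext^2(\cE_{\Tt}^{-1}X,Y)^W$, and
$\cE_{\Tt}^{-1}X$ is normal.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} S.~Balchin and J.P.C.~Greenlees, {\em Adelic models of
tensor-triangulated categories}, arXiv:1903.02669.
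\bibitem{BDS} P.~Balmer, I.~Dell'Ambrogio and B.~Sanders, {\em Restriction
to finite-index subgroups as \'etale extensions in topology, KK-theory and
geometry}, Algebr. Geom. Topol. 15 (2015).
\bibitem{BGK} D.~Barnes, J.P.C.~Greenlees and M.~K\c{e}dziorek, {\em An
algebraic model for rational toral $G$-spectra}, Algebr. Geom. Topol. 19
(2019), 3541--3599.
\bibitem{BR} D.~Barnes and C.~Roitzheim, {\em Monoidality of Franke's exotic
model}, Adv. Math. 228 (2011).
\bibitem{Beke} T.~Beke, {\em Sheafifiable homotopy model categories}, Math.
Proc. Cambridge Philos. Soc. 129 (2000).
\bibitem{BN} M.~B\"okstedt and A.~Neeman, {\em Homotopy limits in
triangulated categories}, Compositio Math. 86 (1993).
\bibitem{tD} T.~tom Dieck, {\em Transformation groups and representation
theory}, Lecture Notes in Math. 766, Springer, 1979.
\bibitem{AGs} J.P.C.~Greenlees, {\em Rational torus-equivariant stable
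homotopy III: comparison of models}, J. Pure Appl. Algebra 220 (2016),
3573--3609.
\bibitem{AGtoral} J.P.C.~Greenlees, {\em Rational equivariant cohomology
theories with toral support}, Algebr. Geom. Topol. 16 (2016), 1953--2019.
\bibitem{spaces} J.P.C.~Greenlees, {\em Spaces of subgroups of toral
groups}, arXiv:2501.06914.
\bibitem{gq1} J.P.C.~Greenlees, {\em Algebraic models for 1-dimensional
categories of rational $G$-spectra}, arXiv:2501.11200.
\bibitem{mixed} J.P.C.~Greenlees, {\em Rational $G$-spectra for rank 2 toral
groups of mixed type}, arXiv:2501.15584.
\bibitem{U2} J.P.C.~Greenlees, {\em An algebraic model for rational
$U(2)$-spectra}, arXiv:2502.00959.
\bibitem{GM} J.P.C.~Greenlees and J.P.~May, {\em Generalized Tate
cohomology}, Mem. Amer. Math. Soc. 113 (1995), no.~543.
\bibitem{GS} J.P.C.~Greenlees and B.~Shipley, {\em An algebraic model for
rational torus-equivariant spectra}, J. Topol. 11 (2018), 666--719.
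\bibitem{Ked} M.~K\c{e}dziorek, {\em An algebraic model for rational
$SO(3)$-spectra}, arXiv:1611.08415.
\bibitem{LMS} L.G.~Lewis, J.P.~May and M.~Steinberger, {\em Equivariant
stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.
\bibitem{HA} J.~Lurie, {\em Higher algebra}, 2017.
\bibitem{Pav} D.~Pavlov, {\em Combinatorial model categories are equivalent
to presentable quasicategories}, J. Pure Appl. Algebra 229 (2025).
\bibitem{Sab} G.~Sabbagh, {\em Coherence of polynomial rings and bounds in
polynomial ideals}, J. Algebra 31 (1974).
\end{thebibliography}
\end{document}
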